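# Minimax interface estimation for a multivariate diffusion from discrete observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle diffuses in $[0,1]^d$, $d\ge2$, with a diffusivity that takes one value on an unknown set $\Lambda_+$ and another on its complement. We observe $n$ transitions at time lag $D\le 1$. Existing rates for such data in dimension $d\geq2$ require a smooth diffusivity. We construct an estimator of $\Lambda_+$ from local measurements of the trajectory. If $\partial\Lambda_+$ meets $O(r^{-d+\beta})$ grid cubes of side $r$, its expected symmetric difference error is of order $(D^2/n)^{\beta/(d+4)}$ whenever $nD^{d/2}\gtrsim\log^2n$. The estimator does not depend on $\beta$ and is computable in linear time. We prove that this rate is minimax optimal once the ratio of the two diffusivities exceeds a constant. For smaller lags and $d\ge3$, the optimal rate is $(nD)^{-\beta/(d-2)}$ up to logarithms. For $C^\gamma$ interfaces, with non-integer $\gamma>1$ and fixed lag, the minimax rate in Hausdorff distance is $(\log n/n)^{\gamma/(2\gamma+d)}$ at every contrast. The method also applies to two-phase Darcy flow.

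## 1 Introduction

Tracking a diffusing particle is a standard way of probing a heterogeneous medium. In composite materials, porous rock and compartmentalized cells, the quantity of interest is often the region in which the particle moves faster. In this paper we study the reflected diffusion $X$ on $\Lambda=[0,1]^d$, $d\ge2$, with generator
$$\Delta_\theta=\nabla\cdot\theta\nabla,\qquad \theta=\theta_-\mathbf 1_{\Lambda_-}+\theta_+\mathbf 1_{\Lambda_+},\qquad \Lambda_-=\Lambda\setminus\Lambda_+ .\tag{1.1}$$
Our aim is to recover $\Lambda_+$, or the interface $\Gamma=\partial\Lambda_+$, from $X_0,X_D,\dots,X_{nD}$. The invariant law is uniform for every $\theta$, so all information lies in the transitions. Squared increments blur the medium over a distance $\sqrt D$, which does not shrink if $D$ is fixed.

For scalar diffusions with $H^s$ volatility, $s>1$, the minimax rates at fixed lag were found by Gobet, Hoffmann and Reiß [10]. Chorowski [6] gave an estimator that is optimal at both low and high frequency. In higher dimensions, Nickl [20] proved the first consistency result at fixed lag. Alberti, Barnes, Jambhale and Nickl [1] then obtained the rate $n^{-(s-1)/(2s+2+d)}$ for $\theta\in H^s$, $s>\max\{2+d/2,2d-1\}$, known near the boundary. Hoffmann and Ray [11] treat smooth $\theta$ as $D\to0$.

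None of these results admits a jump. Discontinuous diffusion coefficients have been studied on the line from high-frequency data, with known [14] or unknown [5] jump location. For $d\ge2$ we are not aware of an earlier convergence rate for a discontinuous diffusivity, at any sampling frequency.

Our starting point is an idea of Tiepner and Trottner [25], who estimate $\Lambda_+$ in a stochastic heat equation observed continuously in time, building on [2, 21]. On a kernel supported in a grid tile that avoids $\Gamma$, the operator $\Delta_\theta$ acts as $\theta_\pm\Delta$, however irregular the medium is elsewhere. Each such tile therefore yields a scalar model with martingale noise. The tiles that meet $\Gamma$ are not modelled, and their cost is controlled by counting them.

Two obstacles arise when this idea is applied to (1.1). First, discrete data give access to the transition operator but not to the generator. We show that a fixed linear combination of finitely many lags is accurate enough to reveal the phase of a tile, even if the tile is much smaller than $\sqrt D$. Second, the resulting statistic is not controlled on tiles that meet $\Gamma$. We therefore keep only its sign and fit a dyadic partition to the signs. Combining several lags to approximate a generator goes back at least to Stanton [23], and the penalized dyadic fit follows Donoho [8] and Scott and Nowak [22].

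Suppose that $\Gamma$ meets at most $Mr^{-d+\beta}$ tiles of side $r$, where $\beta\in(0,1]$. For $nD\ge1$ put
$$\delta_n=\begin{cases}(D^2/n)^{1/(d+4)},& nD^{d/2}\ge1,\\ (nD)^{-1/(d-2)},& nD^{d/2}<1.\end{cases}\tag{1.2}$$
The second case occurs only for $d\ge3$. Theorem 3.3 gives
$$\mathbb E|\hat\Lambda_+\triangle\Lambda_+|\lesssim\delta_n^\beta\qquad\text{if } nD^{d/2}\gtrsim\log^2n,$$
and for $d\ge3$ Corollary 3.4 covers all smaller lags up to a logarithmic factor. Theorem 3.6 shows that no estimator improves on $\delta_n^\beta$ if $\theta_+/\theta_-$ exceeds a constant depending on $d$ and $\beta$. In that case the minimax rate at fixed lag is exactly $n^{-\beta/(d+4)}$. For given $n$ the best lag is about $n^{-2/d}$, where one recovers, up to logarithms, the rate $n^{-\beta/d}$ of an image with $n$ pixels.

The exponent $d+4$ is the price of estimating second derivatives of the transition density. This may look wasteful, because an interface produces a jump in the first derivatives. For smooth interfaces that jump can indeed be used, and Theorem 4.1 gives the minimax rate $(\log n/n)^{\gamma/(2\gamma+d)}$. The lower bound shows that a general interface can hide the jump by enclosing its fine structure in nested Faraday cages.

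**Outline.** Section 2 introduces the model and the local measurements. Section 3 contains the estimator, its risk and the lower bound. Section 4 treats smooth interfaces and Darcy flow, and Section 5 records what remains open. The technical proofs are in Section 6.

**Notation.** We write $|A|$ for Lebesgue measure, $\#I$ for cardinality and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Lambda)$. Balls $B(z,r)$ are intersected with the state space. A dyadic number is one of the form $2^{-j}$. The constants $c,C$ and those hidden in $\lesssim$ depend only on $d$, the kernel $K$ and the constants defining the parameter class. In particular, they do not depend on $n$, $D$ or $\Lambda_+$ unless we say so. Objects belonging to a second diffusivity $\theta'$ carry a prime.

## 2 Setup

### 2.1 The diffusion model

Let $\Lambda_+\subset\Lambda$ be measurable, with boundary $\Gamma$ relative to $\Lambda$. We define $-\Delta_\theta$ as the self-adjoint operator of the form
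$$\mathcal E_\theta(u,v)=\int_\Lambda\theta\,\nabla u\cdot\nabla v,\qquad u,v\in H^1(\Lambda).$$
Its eigenvalues are $0=\lambda_0<\lambda_1\le\dots$, with orthonormal eigenfunctions $e_k$. The semigroup $P_t=e^{t\Delta_\theta}$ has a symmetric kernel $p_t$.

Extend $\theta$ to $\mathbb R^d$ by reflection across the faces of the cube. The extended operator generates a continuous strong Markov process [24], and $X$ is obtained by folding this process back into $\Lambda$. We take $X_0$ uniform and $D\in(0,1]$. A larger fixed lag reduces to $D=1$ by rescaling $\theta$.

As in [25], the two diffusivities are unknown but lie in separated ranges.

**Assumption 2.1.** For known positive constants $\underline\theta,\theta_*,\overline\theta,\eta$,
$$\underline\theta\le\theta_-\le\theta_*-\eta,\qquad \theta_*+\eta\le\theta_+\le\overline\theta .$$

A *tile* is a closed dyadic subcube of $\Lambda$. It is *cut* if it meets $\Gamma$ and *pure* otherwise. A pure tile lies in a single phase. Let $N(r)$ be the number of cut tiles of side $r$. For $\beta\in(0,1]$ and $M\ge1$ set
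$$\mathcal C(\beta,M)=\{\Lambda_+:\ N(r)\le Mr^{-d+\beta}\text{ for all dyadic }r\le1\}.$$
For suitable $M$, this class contains epigraphs of $\beta$-Hölder functions and, if $\beta=1$, convex sets and Lipschitz domains.

### 2.2 Bounds on the transition density

The following classical estimates hold for every measurable $\theta$ with values in $[\underline\theta,\overline\theta]$. They pass from $\mathbb R^d$ to $\Lambda$ by summing over reflections. For $0<t\le2$, the Gaussian bounds [3, 7] state that
$$p_t(x,y)\ge ct^{-d/2}e^{-C|x-y|^2/t},\qquad p_t(x,y)+t|\partial_tp_t(x,y)|\le Ct^{-d/2}e^{-c|x-y|^2/t}.\tag{2.1}$$
Nash's estimate [19] gives, for some $\zeta>0$,
$$|p_t(x,y)-p_t(x',y)|\le Ct^{-d/2}(|x-x'|/\sqrt t)^\zeta .\tag{2.2}$$
Moser's Harnack inequality [17] gives, for $\tau\in(0,1/2)$,
$$p_s(x,y)\le C_\tau\,p_t(x,y),\qquad t/2\le s\le(1-\tau)t.\tag{2.3}$$
Finally, since $\lambda_1\ge\pi^2\underline\theta$,
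$$\|p_t-1\|_\infty\le Ce^{-ct},\qquad t\ge1.\tag{2.4}$$

### 2.3 Local measurements

Let $Q_\alpha$ be the tiles of side $\delta$, with centres $x_\alpha$. Fix a nonnegative $K\in C_c^\infty((-\frac12,\frac12)^d)$ with $\int K=1$, and put
$$K_{\delta,\alpha}=\delta^{-d}K((\cdot-x_\alpha)/\delta).$$
Our local measurements are the values of $K_{\delta,\alpha}$ and $\Delta K_{\delta,\alpha}$ along the observed trajectory. If $Q_\alpha$ is pure and lies in $\Lambda_\pm$, we set $\sigma_\alpha=\pm1$. Integration by parts then gives the identity that underlies [25]:
$$K_{\delta,\alpha}\in\mathcal D(\Delta_\theta),\qquad \Delta_\theta K_{\delta,\alpha}=\theta_\pm\Delta K_{\delta,\alpha}.\tag{2.5}$$

To extract $\theta_\pm$ from (2.5) we need a lower bound on the kernel of $-D\Delta_\theta P_D$, which is
$$q(x,y)=\sum_kD\lambda_ke^{-D\lambda_k}e_k(x)e_k(y).$$

**Lemma 2.2.** There are $c_0,c_1\in(0,1)$ such that $q(x,y)\ge c_0D^{-d/2}$ whenever $|x-y|\le c_1\sqrt D$.

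The proof is in Section 6. Let $\ell$ be the largest dyadic number with $\sqrt d\,\ell\le c_1\sqrt D$. We call the tiles of side $\ell$ *cells*. For $\delta\le\ell$, let $G_\alpha$ be the cell containing $Q_\alpha$. Overlaps of tiles are null sets and are ignored.

## 3 Estimation strategy and main results

The operator $-D\Delta_\theta P_D$ equals $-P_D\log P_D$. For every $\varepsilon>0$ there is a polynomial $\Psi(z)=\sum_{j=1}^m\psi_jz^j$ with
$$|\Psi(z)+z\log z|\le\varepsilon\sqrt z,\qquad z\in(0,1].\tag{3.1}$$
To see this, approximate $\min\{-\log z,R\}$ uniformly by a polynomial, with $R$ large, and multiply by $z$. Define
$$F_\alpha(y_0,\dots,y_m)=D^{d/2}\mathbf 1_{G_\alpha}(y_0)\Big\{\sum_{j=1}^m\psi_jK_{\delta,\alpha}(y_j)+\theta_*D\,\Delta K_{\delta,\alpha}(y_1)\Big\}.$$
We write $\mathbb E_yF_\alpha$ for the mean of $F_\alpha(X_0,X_D,\dots,X_{mD})$ given $X_0=y$.

**Proposition 3.1.** There are constants $\varepsilon,\mu>0$ such that $\sigma_\alpha\mathbb E_yF_\alpha\ge\mu$ for every pure tile of side $\delta\le\ell$ and every $y\in G_\alpha$.

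*Proof.* Let $J=D^{d/2}\int q(y,x)K_{\delta,\alpha}(x)\,dx$. By Lemma 2.2, $J\ge c_0$. By (2.5),
$$D^{d/2+1}P_D\Delta K_{\delta,\alpha}(y)=-J/\theta_\pm.$$
By (3.1) and Cauchy–Schwarz, the kernel of $\Psi(P_D)$ differs from $q$ by at most $\varepsilon\sup_xp_{D/2}(x,x)\le C\varepsilon D^{-d/2}$. Hence
$$|\mathbb E_yF_\alpha-J(1-\theta_*/\theta_\pm)|\le C\varepsilon .$$
Since $\pm(1-\theta_*/\theta_\pm)\ge\eta/\overline\theta$, the claim holds with $\mu=c_0\eta/(2\overline\theta)$ and $\varepsilon=\mu/C$. ∎

We fix this $\varepsilon$ and a corresponding $\Psi$. Note that $m$ and the $\psi_j$ are constants.

### 3.1 The estimator and its rate of convergence

With $n_0=\lfloor n/m\rfloor$, set
$$Y_\alpha=\sum_{i=0}^{n_0-1}F_\alpha\big(X_{imD},X_{(im+1)D},\dots,X_{(i+1)mD}\big),\qquad Z_\alpha=\mathbf 1\{Y_\alpha>0\}.$$
Every union $A$ of tiles of side $\delta$ can be described by a tree. Its root is $\Lambda$, each inner node is split into its $2^d$ dyadic children, and each leaf is labelled as inside or outside $A$. Let $\operatorname{size}(A)$ be the least number of nodes of such a tree. Our estimator is
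$$\hat\Lambda_+\in\operatorname*{arg\,min}_A\Big\{\#\big\{\alpha:Z_\alpha\ne\mathbf 1\{Q_\alpha\subset A\}\big\}+\operatorname{size}(A)\Big\}.\tag{3.2}$$

Let $V_G=\#\{0\le i<n_0:X_{imD}\in G\}$. Let $\mathcal V$ be the event that $V_G\ge n_0\ell^d/2$ for every cell $G$.

**Proposition 3.2.** Let $n\ge\max\{m,3\}$, $nD^{d/2}\ge1$ and $\delta\le\ell$.

(i) For every set $I$ of pure tiles of side $\delta$,
$$\mathbb P\big(\mathcal V\cap\{\sigma_\alpha Y_\alpha\le0\text{ for all }\alpha\in I\}\big)\le\exp(-cn\delta^{d+4}D^{-2}\,\#I).$$

(ii) $\mathbb P(\mathcal V^c)\le Cn\exp(-cnD^{d/2}/\log n)$.

*Proof.* Part (ii) is proved in Section 6. For (i), let $\rho=\delta/\sqrt D\le1$ and $F=\sum_{\alpha\in I}\sigma_\alpha F_\alpha$. Let $k_G$ be the number of tiles of $I$ in the cell $G$. The kernels have disjoint supports, so $|F|\le C\rho^{-d-2}$.

Let $y\in G$. Given $X_0=y$, the variable $F$ vanishes unless one of $X_D,\dots,X_{mD}$ falls into one of these $k_G$ tiles. Since $p_{jD}\le CD^{-d/2}$, this has probability at most $Ck_G\rho^d$. Together with Proposition 3.1,
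$$\mathbb E_yF\ge\mu k_G,\qquad \mathbb E_yF^2\le Ck_G\rho^{-d-4}.$$
Take $a=c\rho^{d+4}$ with $c$ small. Then $|aF|\le1$, and
$$\mathbb E_ye^{-aF}\le1-a\mathbb E_yF+a^2\mathbb E_yF^2\le e^{-a\mu k_G/2}.$$
The Markov property, applied block by block, yields
$$\mathbb E\exp\Big(-a\sum_{\alpha\in I}\sigma_\alpha Y_\alpha+\frac{a\mu}2\sum_Gk_GV_G\Big)\le1 .$$
On the event in (i), the exponent is at least $c\rho^{d+4}nD^{d/2}\#I=cn\delta^{d+4}D^{-2}\#I$. Markov's inequality finishes the proof. ∎

From now on, $\delta$ in (3.2) is the smallest dyadic number with
$$\delta\ge C_1(D^2/n)^{1/(d+4)}.$$
Here $C_1\ge1$ is chosen so that the bound in (i) is at most $e^{-4\#I}$.

**Theorem 3.3.** There is $C_0\geq1$ such that, if $n\ge3$ and $nD^{d/2}\ge C_0\log^2n$, then for every measurable $\Lambda_+$,
$$\mathbb E|\hat\Lambda_+\triangle\Lambda_+|\lesssim\delta^d\Big(1+\sum_{r\text{ dyadic},\ \delta\le r\le1}N(r)\Big).$$
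In particular, simultaneously for all $\beta\in(0,1]$ and $M\ge1$,
$$\sup_{\Lambda_+\in\mathcal C(\beta,M)}\mathbb E|\hat\Lambda_+\triangle\Lambda_+|\le CM(D^2/n)^{\beta/(d+4)}.$$

*Proof.* We have $\delta/\sqrt D\le2C_1(nD^{d/2})^{-1/(d+4)}$ and $\delta\ge n^{-1/d}$. So for $C_0$ large, Proposition 3.2 applies and gives $\mathbb P(\mathcal V^c)\lesssim1/n\le\delta^d$.

Let $A^0$ be the union of the pure tiles of side $\delta$ in $\Lambda_+$. It is described by a tree in which only cut tiles are split. Hence
$$\operatorname{size}(A^0)\le1+2^d\sum_{r>\delta}N(r).$$

For a candidate $A$, let $I(A)$ be the set of pure tiles on which $A$ and $A^0$ differ. Let $W(A)$ be the number of those with $\sigma_\alpha Y_\alpha\le0$. Passing from $A^0$ to $A$ increases the first term of (3.2) by at least $\#I(A)-2W(A)-N(\delta)$. Minimality of $\hat\Lambda_+$ therefore gives
$$\#I(\hat\Lambda_+)\le\Xi+2N(\delta)+2\operatorname{size}(A^0),\qquad \Xi=\max_A\{4W(A)-\#I(A)-2\operatorname{size}(A)\}.$$

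Expanding a product and using Proposition 3.2(i), we find
$$\mathbb E\big[\mathbf 1_{\mathcal V}e^{4W(A)}\big]\le\mathbb E\Big[\mathbf 1_{\mathcal V}\prod_{\alpha\in I(A)}\big(1+e^4\mathbf 1\{\sigma_\alpha Y_\alpha\le0\}\big)\Big]\le2^{\#I(A)}.$$
A labelled tree with $k$ nodes is encoded by a word of length $k$ in three letters. Thus
$$\mathbb E[\mathbf 1_{\mathcal V}\Xi]\le\mathbb E[\mathbf 1_{\mathcal V}e^\Xi]\le\sum_{k\ge1}3^ke^{-2k}\le1 .$$
The first claim follows from $|\hat\Lambda_+\triangle\Lambda_+|\le\delta^d(\#I(\hat\Lambda_+)+N(\delta))$. The second follows by summing a geometric series, since $d-\beta\ge1$. ∎

Each block of observations contributes to at most $m$ of the $Y_\alpha$, and there are $\delta^{-d}\le n$ tiles. Since (3.2) is solved by one bottom-up pass through the full tree, the total cost is $O(n)$.

For smaller lags the particle need not visit every cell, and we thin the data.

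**Corollary 3.4.** Let $d\ge3$ and let $T=nD$ exceed a sufficiently large constant. Applied to a suitable subsample, (3.2) satisfies
$$\sup_{\Lambda_+\in\mathcal C(\beta,M)}\mathbb E|\hat\Lambda_+\triangle\Lambda_+|\le CM\max\big\{(D^2/n)^{\beta/(d+4)},\ (\log^2T/T)^{\beta/(d-2)}\big\}.$$

*Proof.* Put $D_*=(18C_0\log^2T/T)^{2/(d-2)}$, which lies in $[T^{-2},1/2]$. Keep every $\lceil D_*/D\rceil$-th observation. The new lag $\tilde D$ and sample size $\tilde n$ satisfy $\tilde D\ge D_*$, $\tilde n\tilde D\ge T/2$ and $\tilde n\le T^3$. Hence $\tilde n\tilde D^{d/2}\ge C_0\log^2\tilde n$, and Theorem 3.3 applies. If $D\ge D_*$, nothing has been discarded. Otherwise $(\tilde D^2/\tilde n)^{1/(d+4)}\le\tilde D^{1/2}\le(2D_*)^{1/2}$. ∎

Proposition 3.1 also gives a counterpart, for discontinuous media, of the stability estimates in [1, 20].

**Corollary 3.5.** Let $\theta,\theta'$ satisfy Assumption 2.1, with $\Lambda_+,\Lambda_+'\in\mathcal C(\beta,M)$. Then, with a constant that also depends on $D$,
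$$|\Lambda_+\triangle\Lambda_+'|\le C\|P_D-P_D'\|_{L^2\to L^2}^{2\beta/(\beta+4)}.$$

*Proof.* Let $\delta\le\ell$ be dyadic. Suppose that $Q_\alpha$ is pure for both sets, with opposite phases. Integrating Proposition 3.1 over $y\in G_\alpha$, and using symmetry and Cauchy–Schwarz, gives
$$\sum_{j\le m}\|(P_D^j-P_D'^{\,j})\mathbf 1_{G_\alpha}\|_{L^2(Q_\alpha)}^2\ge c\delta^{d+4}.$$
Summing over such tiles, we get $|\Lambda_+\triangle\Lambda_+'|\le2M\delta^\beta+C\delta^{-4}\|P_D-P_D'\|^2$. Now optimize in $\delta$. ∎

### 3.2 A matching lower bound

**Theorem 3.6.** For each $\beta\in(0,1]$ there are $M_0$ and $\kappa_0$, depending only on $d$ and $\beta$, with the following property. If $M\ge M_0$, $\theta_+/\theta_-\ge\kappa_0$ and $nD\ge1$, then
$$\inf_{\tilde\Lambda_+}\ \sup_{\Lambda_+\in\mathcal C(\beta,M)}\mathbb E|\tilde\Lambda_+\triangle\Lambda_+|\gtrsim\delta_n^\beta,$$
with $\delta_n$ as in (1.2). The infimum is over all estimators, including those that know $\theta_\pm$.

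A highly conducting shell damps gradients in its interior. We repeat this classical effect at every scale, in the spirit of Meyers' radial example [16], around as many tiles as the class permits.

For a cube $Q$, let $tQ$ be its concentric dilate. Call $Q\setminus\frac34Q$ its *shell* and $\frac12Q$ its *core*. Fix a power of two $b\ge8$ with $(b/2)^d\ge2b^{d-\beta}$. Let $r_j=b^{-j}$ and $J\ge1$. In this subsection $\delta=r_J$.

We define families $\mathcal Q_j$ of tiles of side $r_j$, starting from $\mathcal Q_0=\{\Lambda\}$. The core of each $Q\in\mathcal Q_j$ consists of $(b/2)^d$ tiles of side $r_{j+1}$. We put one of them into $\mathcal Q_{j+1}$ if $j<j_0$, and all of them if $j\ge j_0$. Here $j_0\le J$ is the smallest index for which $\#\mathcal Q_J\le\delta^{-d+\beta}$. By the choice of $b$ we have $j_0\ge1$, and so $\#\mathcal Q_J\ge(2/b)^d\delta^{-d+\beta}$. For $\omega\in\{0,1\}^{\mathcal Q_J}$ set
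$$\Lambda_+^\omega=\bigcup_{j<J}\ \bigcup_{Q\in\mathcal Q_j}\big(Q\setminus\tfrac34Q\big)\ \cup\bigcup_{Q\in\mathcal Q_J:\ \omega_Q=1}Q.$$

**Lemma 3.7.** All $\Lambda_+^\omega$ belong to $\mathcal C(\beta,M_0)$ for some $M_0=M_0(d,\beta)$.

*Proof.* The quantity $\#\mathcal Q_i\,r_i^{d-\beta}$ is at most $2^{-i}$ for $i<j_0$ and at most $2^{i-J}$ for $i\ge j_0$. Its sum over $i$ is therefore at most $4$.

Given a dyadic $r$, let $j\le J$ be maximal with $r_j\ge r$. The interface is covered by the surfaces of $Q$ and $\frac34Q$ for $Q\in\mathcal Q_i$, $i\le j$, together with the cubes of $\mathcal Q_j$ if $j<J$. Each of the latter meets at most $(b+2)^d$ tiles of side $r$. Hence
$$N(r)\le C\sum_{i\le j}\#\mathcal Q_i\,(r_i/r)^{d-1}\le C\sum_{i\le j}\#\mathcal Q_i\,(r_i/r)^{d-\beta}\le4Cr^{-d+\beta}.\qquad∎$$

**Lemma 3.8 (Shielding).** Let $\theta$ correspond to some $\Lambda_+^\omega$, with $\theta_+/\theta_-\ge\kappa_0(d,\beta)$. Let $Q\in\mathcal Q_J$ have centre $z$. For $u\in\mathcal D(\Delta_\theta)$ and $2\sqrt d\,\delta\le r\le1$,
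$$\|\nabla u\|_{L^2(Q)}\lesssim\delta^{d/2+1}\sup_{B(z,r)}\big(r^{-2}|u|+|\Delta_\theta u|\big).$$

*Proof.* Let $Q^j\in\mathcal Q_j$ be the ancestors of $Q$, and put $E_j=(\int_{Q^j}\theta|\nabla u|^2)^{1/2}$. Fix $j<J$ and let $\bar u$ be the mean of $u$ over the shell of $Q^j$.

The shell is a connected Lipschitz domain on which $\theta=\theta_+$. By Poincaré's inequality, Sobolev extension and a cutoff, there is $w\in H^1(Q^j)$ that equals $u-\bar u$ on the shell, vanishes on the core, and satisfies $\|\nabla w\|_{L^2(Q^j)}\le C_d\theta_+^{-1/2}E_j$.

The function $v=u-\bar u-w$ lies in $H^1_0(\frac34Q^j)$. Since $\theta=\theta_-$ between shell and core,
$$\mathcal E_\theta(v,v)=-\langle\Delta_\theta u,v\rangle-\theta_-\int_{\frac34Q^j\setminus\frac12Q^j}\nabla w\cdot\nabla v .$$
On the core, which contains $Q^{j+1}$, we have $\nabla v=\nabla u$. The Cauchy–Schwarz and Poincaré inequalities give
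$$E_{j+1}\le\mathcal E_\theta(v,v)^{1/2}\le C_d(\theta_-/\theta_+)^{1/2}E_j+Cr_j\|\Delta_\theta u\|_{L^2(Q^j)}.\tag{3.3}$$

Choose $\kappa_0=4C_d^2b^{d+2}$. Then $a_j=E_j/r_j^{d/2+1}$ satisfies
$$a_{j+1}\le a_j/2+C\sup_{Q^j}|\Delta_\theta u|.$$
Start this recursion at the largest ancestor of diameter at most $r/2$. That cube lies in $B(z,r/2)$ and has side comparable to $r$. By Caccioppoli's inequality, its $a_j$ is bounded by a constant times the supremum in the statement. ∎

Let $\mathbb P_\omega$ be the law of the data under $\Lambda_+^\omega$. In Section 6 we turn Lemma 3.8 into the following information bound.

**Proposition 3.9.** Let $\theta_+/\theta_-\ge\kappa_0$ and $\delta\le\sqrt D/(4\sqrt d)$. If $\omega$ and $\omega'$ differ in one coordinate, then
$$\mathrm{KL}(\mathbb P_{\omega'}\,|\,\mathbb P_\omega)\lesssim n\delta^{d+4}/D^2 .$$

*Proof of Theorem 3.6.* Suppose that $\omega,\omega'$ differ only at $Q$. The two losses of any estimator inside $Q$ add up to $\delta^d$. If all such pairs satisfy $\mathrm{TV}(\mathbb P_\omega,\mathbb P_{\omega'})\le1/2$, averaging over $\omega$ as in Assouad's lemma [26] bounds the minimax risk from below by $\frac14\#\mathcal Q_J\,\delta^d\gtrsim\delta^\beta$. Take the smallest $J\ge1$ with $\delta\le c\delta_n$, where $c$ is small. It remains to check the total variation bound.

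If $nD^{d/2}\ge1$, then $\delta_n\le\sqrt D$, and the bound follows from Proposition 3.9 and Pinsker's inequality.

Otherwise $d\ge3$. The two processes have the same law until they hit $Q$. The expected time spent in $Q$ before time $nD+1$ is $(nD+1)\delta^d$. By (2.1), a process started in $Q$ spends an expected time of at least $c\delta^2$ in $Q$ during $[0,\delta^2]$. By the strong Markov property, the probability of hitting $Q$ before time $nD$ is at most $CnD\delta^{d-2}\le1/2$. ∎

The second case does not use the condition on the contrast.

## 4 Results for specific models

### 4.1 Estimation of smooth interfaces

In this subsection the lag is fixed, and we normalize it to $D=1$. Let $\gamma>1$ be a non-integer. Let $\mathcal S(\gamma,M)$ consist of the nonempty sets $\Lambda_+=\{\varphi>0\}$ for which
$$\|\varphi\|_{C^\gamma}\le M,\qquad|\varphi|+|\nabla\varphi|\ge1/M,\qquad\varphi=-1\text{ within distance }1/M\text{ of the faces of }\Lambda .$$
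We write $d_H$ for the Hausdorff distance.

**Theorem 4.1.** If $M\ge M_1(d,\gamma)$, then for all large $n$,
$$\inf_{\tilde\Gamma}\ \sup_{\Lambda_+\in\mathcal S(\gamma,M)}\mathbb E\,d_H(\tilde\Gamma,\Gamma)\asymp\Big(\frac{\log n}n\Big)^{\gamma/(2\gamma+d)}.$$
One estimator attains the upper bound uniformly over $\theta_\pm$ in Assumption 2.1. The lower bound holds for each such pair, even if it is known.

We use the Schauder estimate for transmission problems [27, 28]. Fix $x$, and let $\|v\|_{a,r}$ be the sum, over the two phases, of the $C^a$ norms of $v(x+r\,\cdot)$ in the unit ball. For $a=0$ this is the supremum norm. Let $a\in(1,\gamma]$ be a non-integer and let $B(x,2r)$ avoid the faces of $\Lambda$. If $\nabla\cdot\theta\nabla v=f+\nabla\cdot g$ in that ball, then
$$\|v\|_{a,r}\lesssim r^{-d/2}\|v\|_{L^2(B(x,2r))}+r^2\|f\|_{(a-2)_+,2r}+r\|g\|_{a-1,2r}.\tag{4.1}$$

Write $v^\pm$ for the restrictions of $v$ to the phases and $\nu$ for the unit normal of $\Gamma$. The next two lemmas are proved in Section 6.

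**Lemma 4.2.** There is a dyadic constant $\ell_0$ with the following property. Let $u=(P_1\mathbf 1_G)_G$, where $G$ ranges over the tiles of side $\ell_0$. Then $u^\pm$ are bounded in $C^\gamma$ at distance at least $1/(2M)$ from the faces, and $|\partial_\nu u^+-\partial_\nu u^-|\ge c$ on $\Gamma$.

For the lower bound, write $x=(\bar x,x_d)$. Fix a smooth $\varphi_0$ that has zero as a regular value, equals $-1$ near the faces, and equals $x_d-\frac12$ near the centre of $\Lambda$. Let $\phi\ne0$ be a smooth function of mean zero, supported in the unit ball of $\mathbb R^{d-1}$ and vanishing near the origin. Let $\chi\in C_c^\infty((-1,1))$ equal $1$ near $0$. For $z$ near the centre with $z_d=\frac12$, put
$$\varphi_z(x)=\varphi_0(x)+h^\gamma\phi\big((\bar x-\bar z)/h\big)\chi\big((x_d-\tfrac12)/h\big).$$
For $M\ge M_1$ and small $h$, all these functions define sets in $\mathcal S(\gamma,M)$.

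**Lemma 4.3.** If $\theta$ and $\theta'$ correspond to $\varphi_0$ and $\varphi_z$, then $\|p_1-p_1'\|^2_{L^2(\Lambda^2)}\lesssim h^{2\gamma+d}$.

*Proof of Theorem 4.1.* For the upper bound, take a dyadic $h\asymp(\log n/n)^{1/(2\gamma+d)}$. Estimate the vector $\langle u,K_{h,\alpha}\rangle$ without bias by
$$U_\alpha=\Big(\frac1n\sum_{i=1}^n\mathbf 1_G(X_{i-1})K_{h,\alpha}(X_i)\Big)_G .$$
Since $\|P_1K_{h,\alpha}\|_\infty\le C$, (2.4) shows that the Doob martingale of each sum has increments bounded by $K_{h,\alpha}(X_i)+C$. Both the increments and their conditional variances are thus $O(h^{-d})$. Freedman's inequality [9] gives
$$\mathbb P(|U_\alpha-\mathbb EU_\alpha|>t)\le Ce^{-cnh^dt^2},\qquad 0<t\le1.$$
Hence $\max_\alpha|U_\alpha-\mathbb EU_\alpha|\lesssim h^\gamma$ with probability at least $1-1/n$.

Choose a finite family of admissible diffusivities whose vectors $(\langle u,K_{h,\alpha}\rangle)_\alpha$ are $h^\gamma$-dense, in maximum norm, among all such vectors. Let $\theta'$ be a member whose vector is closest to $(U_\alpha)_\alpha$, and estimate $\Gamma$ by $\Gamma'$. On the event above,
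$$\max_\alpha|\langle u-u',K_{h,\alpha}\rangle|\lesssim h^\gamma .\tag{4.2}$$
It suffices to deduce from (4.2) that $d_H(\Gamma,\Gamma')\lesssim h^\gamma$. We compare one-sided polynomial fits, as is customary for kinks in regression [18].

Let $x\in\Gamma$ and $B=B(x,Rh)$. For small $h$, the set $\Gamma\cap B$ lies within distance $h$ of a hyperplane through $x$, and $\Gamma'\cap B$ lies within distance $h$ of some hyperplane. So there are balls $B^\pm\subset B\cap\Lambda_\pm$ of radius $(R/4-2)h$ that avoid $\Gamma\cup\Gamma'$. Fix $R$ so that each contains a cubic block of $(\lfloor\gamma\rfloor+1)^d$ tiles of side $h$.

Convolution with $K$ is a bijection on polynomials of degree at most $\lfloor\gamma\rfloor$. Such a polynomial is therefore determined by its pairings with the $K_{h,\alpha}$ of one block. By scaling, its supremum on $B$ is at most a constant times the largest of these pairings.

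Let $g^\pm$ be the Taylor polynomials of $u^\pm$ at $x$. Let $x'$ be a point of $\Gamma'$ nearest to $x$ if $\Gamma'$ meets $B$, and $x'=x$ otherwise. Let $\tilde g^\pm$ be the Taylor polynomial at $x'$ of $u'$, restricted to the phase of $\theta'$ that contains $B^\pm$. By (4.2) and Lemma 4.2,
$$\sup_B|g^\pm-\tilde g^\pm|\lesssim h^\gamma .$$

Lemma 4.2 also gives $\sup_B|g^+-g^-|\gtrsim h$. Since $\gamma>1$, it follows that $\tilde g^+\ne\tilde g^-$. Thus $B^+$ and $B^-$ lie in different phases of $\theta'$, and $x'\in\Gamma'$. The vector $x-x'$ is normal to $\Gamma'$. Lemma 4.2 for $\theta'$ and the identity $g^+(x)=g^-(x)$ now give
$$c|x-x'|-C|x-x'|^2\le|\tilde g^+(x)-\tilde g^-(x)|\lesssim h^\gamma .$$
As $|x-x'|\le Rh$, we obtain $\operatorname{dist}(x,\Gamma')\lesssim h^\gamma$. Exchanging $\theta$ and $\theta'$ completes the upper bound.

For the lower bound, let $h=(c\log n/n)^{1/(2\gamma+d)}$. Choose $k\asymp h^{1-d}$ points $z$ at mutual distance at least $4h$. The resulting interfaces, together with that of $\varphi_0$, are separated by a multiple of $h^\gamma$ in $d_H$. Since $p_1\ge c$, Lemma 4.3 and (6.1) below bound each Kullback–Leibler divergence from the model $\varphi_0$ by $Cnh^{2\gamma+d}$. For small $c$ this is at most $\frac1{10}\log k$, and [26, Theorem 2.5] gives the claim. ∎

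As $\gamma\downarrow1$, the exponent tends to $1/(d+2)$, whereas the exponent over $\mathcal C(1,M)$ at high contrast is $1/(d+4)$.

### 4.2 Estimation of a two-phase medium in Darcy flow

Let $\theta$ be as before, and let $u\in H_0^1(\Lambda)$ solve $-\nabla\cdot\theta\nabla u=f$. The source $f$ is known and lies between two positive constants. We observe
$$O_i=u(\xi_i)+\epsilon_i,\qquad i=1,\dots,n,$$
with independent uniform design points $\xi_i$ and independent standard normal errors $\epsilon_i$.

This is a standard test problem for geometric inversion [13]. Minimax results for smooth coefficients are reviewed in [15]. Stability estimates are available for coefficients that are constant on a known partition [4, Section 5], where (2.5) is used in essence, and for piecewise analytic coefficients [12]. The arguments of Section 3 allow an unknown rough partition.

**Proposition 4.4.** In this model, the minimax symmetric difference risk over $\mathcal C(\beta,M)$ is $O(n^{-\beta/(d+4)})$. It has exactly this order if $M\ge M_0$ and $\theta_+/\theta_-\ge\kappa_0$.

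*Proof.* Use (3.2) with
$$Y_\alpha=\langle f,K_{\delta,\alpha}\rangle+\frac{\theta_*}n\sum_{i=1}^nO_i\,\Delta K_{\delta,\alpha}(\xi_i).$$
On a pure tile, (2.5) gives $\mathbb EY_\alpha=\langle f,K_{\delta,\alpha}\rangle(1-\theta_*/\theta_\pm)$, so $\sigma_\alpha\mathbb EY_\alpha\ge c$. For a set $I$ of pure tiles, the function $\sum_{\alpha\in I}\sigma_\alpha\Delta K_{\delta,\alpha}$ has supremum $O(\delta^{-d-2})$ and squared $L^2$ norm $O(\delta^{-d-4}\#I)$. Also $\|u\|_\infty\le C$ by the weak maximum principle. Bernstein's inequality yields Proposition 3.2(i) with $D=1$ and without the event $\mathcal V$. The proof of Theorem 3.3 then applies unchanged.

For the lower bound, consider two of the sets $\Lambda_+^\omega$ that differ only on $Q$. Let $v\in H^1_0(\Lambda)$ solve $-\nabla\cdot\theta'\nabla v=u-u'$. Inequality (3.3) does not involve the boundary condition. Iterating it from $j=0$, with the weights $r_j^{-d/2-1}$ for $u$ and $r_j^{-1}$ for $v$, gives
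$$\|\nabla u\|_{L^2(Q)}\lesssim\delta^{d/2+1},\qquad\|\nabla v\|_{L^2(Q)}\lesssim\delta\|u-u'\|_{L^2}.$$
Hence
$$\|u-u'\|_{L^2}^2=\int_Q(\theta'-\theta)\nabla u\cdot\nabla v\lesssim\delta^{d/2+2}\|u-u'\|_{L^2}.$$
The Kullback–Leibler divergence is $\frac n2\|u-u'\|_{L^2}^2\lesssim n\delta^{d+4}$. We conclude as in Theorem 3.6. ∎

## 5 Conclusion and outlook

A two-phase medium can be recovered at a polynomial rate from one discretely observed trajectory, with no smoothness of the interface beyond a bound on its box-counting numbers. At fixed lag we have determined the minimax rate for smooth interfaces at every contrast, and for the classes $\mathcal C(\beta,M)$ at high contrast. For the latter we have also determined the dependence on the lag.

Three questions are not settled here.

First, Theorem 3.3 holds at every contrast, but its optimality is proved only for $\theta_+/\theta_-\ge\kappa_0$. Cages are ineffective when the contrast is close to one, and we expect a faster rate there.

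Second, a logarithmic gap remains when $nD^{d/2}<C_0\log^2n$ and $d\ge3$. For $d=2$ our upper bound does not cover this range.

Third, Theorem 4.1 is restricted to a fixed lag, and its estimator is not designed for efficient computation.

## 6 Remaining proofs

*Proof of Lemma 2.2.* Let $\epsilon\in(0,1)$ and $R>1$. Split the spectrum at $D\lambda_k=1$ and $D\lambda_k=R$. By (2.1),
$$c(\epsilon D)^{-d/2}\le p_{\epsilon D}(x,x)\le e\,p_D(x,x)+\sum_{1<D\lambda_k\le R}e_k(x)^2+e^{-\epsilon R/2}p_{\epsilon D/2}(x,x).$$
Choose first $\epsilon$ small and then $R$ large. Then the middle sum is at least $D^{-d/2}$, so $q(x,x)\ge e^{-R}D^{-d/2}$. By Cauchy–Schwarz, (2.1) and (2.2),
$$|q(x,y)-q(x,x)|^2\le Cp_{D/2}(x,x)\big(p_D(x,x)+p_D(y,y)-2p_D(x,y)\big)\le CD^{-d}(|x-y|/\sqrt D)^\zeta .$$
The claim follows for small $c_1$. ∎

*Proof of Proposition 3.2(ii).* Fix a cell $G$. Put $P=P_{mD}$ and
$$g=\sum_{i\ge0}P^i(\mathbf 1_G-|G|).$$
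Recall that $|G|\le D^{d/2}\le D$. For $i\ge1$, the $i$-th term is bounded by $C/i$ if $imD\le1$, by (2.1). Otherwise it is bounded by $CDe^{-ciD}$, by (2.4). Since $nD\ge1$, we get $\|g\|_\infty\le C_2\log n$.

Let $a=1/(4C_2\log n)$ and $w=1-ag$, which takes values in $[\frac34,\frac54]$. Then
$$Pw=w+a(\mathbf 1_G-|G|)\le w\exp\big(\tfrac43a\mathbf 1_G-\tfrac45a|G|\big).$$
Iterating with the Markov property gives
$$\mathbb E\exp\big(\tfrac45an_0|G|-\tfrac43aV_G\big)\le\tfrac53.$$
Therefore $\mathbb P(V_G<n_0|G|/2)\le\frac53\exp(-\frac2{15}an_0|G|)$. There are $\ell^{-d}\lesssim n$ cells, and a union bound finishes the proof. ∎

The two information bounds rest on the following standard identities, which are also used in [20]. Both processes are stationary with uniform marginals, so
$$\mathrm{KL}(\mathbb P'\,|\,\mathbb P)=n\iint p_D'\log\frac{p_D'}{p_D}\le n\iint\frac{(p_D-p_D')^2}{p_D}.\tag{6.1}$$
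Differentiating $s\mapsto\langle P_sf,P'_{1-s}g\rangle$ gives
$$\langle(P_1-P_1')f,g\rangle=\int_0^1\!\!\int(\theta'-\theta)\,\nabla P_sf\cdot\nabla P'_{1-s}g\,dw\,ds .$$
Splitting the time integral at $1/2$, we write $p_1-p_1'=H+H'$, where
$$\langle H(\cdot,y),f\rangle=\int_0^{1/2}\!\!\int(\theta'-\theta)\,\nabla P_sf\cdot\nabla p'_{1-s}(y,\cdot)\,dw\,ds.\tag{6.2}$$
Up to sign, $H'$ has the same form with $(x,\theta)$ and $(y,\theta')$ exchanged.

*Proof of Proposition 3.9.* Divide lengths by $\sqrt D$ and times by $D$. The lag becomes $1$ and the state space becomes a cube of side at least $1$. The tile $Q$ on which the two media differ now has side $\rho=\delta/\sqrt D$; call its centre $z$. Estimates (2.1) and (2.3) are unchanged, and Lemma 3.8 holds with $\rho$ in place of $\delta$. The last integral in (6.1) acquires a factor $D^{d/2}$. Since $D^{d/2}\rho^{d+4}=\delta^{d+4}/D^2$, it suffices to prove
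$$\iint\frac{(p_1-p_1')^2}{p_1}\lesssim\rho^{d+4}.\tag{6.3}$$

Let $B_1$ be the closed ball of radius $1$ about $z$, and let $S$ be its entrance time. Set
$$\pi_s(x)=\mathbb P_x(S\le s),\qquad\Pi(x,y)=\sup_{0\le s\le1}\pi_s(x)\pi_{1-s}(y).$$
These quantities are the same for both media, because the media agree outside $Q$.

*Step 1: gradient bounds.* We claim that
$$\|\nabla p_s(x,\cdot)\|_{L^2(Q)}\lesssim\rho^{d/2+1}\pi_s(x)\qquad\text{if }0<s\le1,\text{ and }x\notin B_1\text{ or }s\ge\tfrac12.\tag{6.4}$$
For $x\in B_1$ and $s\ge\frac12$, this is Lemma 3.8 with $r=\frac12$, combined with (2.1). For $x\notin B_1$, the strong Markov property gives
$$p_s(x,\cdot)=\mathbb E_x[\mathbf 1\{S<s\}\,p_{s-S}(X_S,\cdot)]\quad\text{on }B(z,\tfrac12).$$
As $|X_S-z|=1$, the functions $p_t(X_S,\cdot)$ and $\partial_tp_t(X_S,\cdot)$ are bounded on that ball, uniformly in $t\le1$. Lemma 3.8 and Minkowski's inequality give (6.4).

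Next let $\|f\|_{L^2}=1$. Spectral calculus gives $\|\nabla P_sf\|_{L^2}\lesssim s^{-1/2}$. Moreover, $\|P_sf\|_\infty+s\|\Delta_\theta P_sf\|_\infty\lesssim s^{-d/4}$ by (2.1). For $s\ge4d\rho^2$, Lemma 3.8 with $r=\sqrt s$ therefore gives $\|\nabla P_sf\|_{L^2(Q)}\lesssim\rho^{d/2+1}s^{-1-d/4}$. Altogether,
$$\int_0^{1/2}\|\nabla P_sf\|_{L^2(Q)}\,ds\lesssim\rho .$$
The same bounds hold for $\theta'$. Inserting them into (6.2) yields
$$\|H(\cdot,y)\|_{L^2}\lesssim\rho^{d/2+2}\pi_1(y),\qquad|H(x,y)|\lesssim\rho^{d+2}\,\Pi(x,y)\quad\text{for }x\notin B_1.\tag{6.5}$$

*Step 2: a backward estimate.* The constants in the upper and lower Gaussian bounds differ, so (2.1) alone does not allow us to divide by $p_1$. We show instead that, for a small absolute constant $\tau$,
$$p_{1+\tau}(x,y)\lesssim p_1(x,y)^{3/4}.\tag{6.6}$$

The function $t\mapsto\sum_ke^{-t\lambda_k}e_k(x)e_k(y)$ is holomorphic on $\operatorname{Re}t>\frac12$, and it is bounded there by $\sup_wp_{1/2}(w,w)\le C$. For $\tau<1/8$, consider the disc of radius $\frac14$ about $1-\tau$, slit along $[\frac34-\tau,1-\tau]$. By (2.3), the function is at most $C_\tau p_1(x,y)$ on the slit.

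The harmonic measure $\varpi$ of the slit, seen from $1+\tau$, tends to $1$ as $\tau\to0$. Fix $\tau$ with $\varpi\ge\frac34$. Since the logarithm of the modulus is subharmonic, $p_{1+\tau}\le C^{1-\varpi}(C_\tau p_1)^\varpi$. As $p_1\le C$, this implies (6.6).

*Step 3: conclusion.* For $w\in B_1$ and $0\le s\le1$, the strong Markov property and (2.1) give $p_{s+\tau/2}(x,w)\gtrsim\pi_s(x)$. This has two consequences. By (2.1), $\pi_1(x)\lesssim e^{-c|x-z|^2}$. By the Chapman–Kolmogorov equation, with the intermediate point restricted to $B_1$, we have $\Pi\lesssim p_{1+\tau}$. Using (6.6), we obtain
$$\Pi(x,y)^2=\Pi(x,y)^{4/3}\,\Pi(x,y)^{2/3}\lesssim p_1(x,y)\,e^{-c|x-z|^2-c|y-z|^2}.$$

For $x\in B_1$ we have $\Pi(x,y)=\pi_1(y)$. Apply the first bound of (6.5) for $x\in B_1$ and the second for $x\notin B_1$. This gives
$$\iint\frac{H^2}{p_1}\lesssim\iint\frac{H^2}{\Pi^2}\,e^{-c|x-z|^2-c|y-z|^2}\,dx\,dy\lesssim\rho^{d+4}+\rho^{2d+4}.$$
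Since $\Pi$ and $p_1$ are symmetric, the same holds for $H'$. This proves (6.3). ∎

*Proof of Lemma 4.2.* By spectral calculus and (2.1), $\|\Delta_\theta^jP_1f\|_\infty\le C_j\|f\|_{L^2}$ for every $j$. The $C^\gamma$ bound follows by applying (4.1) to $\Delta_\theta^jP_1\mathbf 1_G$, for decreasing $j$ and on shrinking balls.

Fix $x\in\Gamma$ and $a\in(1,\min\{\gamma,2\})$. Put $\mathsf k(v)=\partial_\nu v^+(x)-\partial_\nu v^-(x)$. By (4.1), for small $r$,
$$|\mathsf k(v)|\lesssim r^{-1}\|v\|_\infty+r\|\Delta_\theta v\|_\infty .\tag{6.7}$$
In particular, $\mathsf k\circ P_t$ is bounded on $L^2$ for each $t>0$. We start from a function with a kink and approximate it in four steps. All choices below are uniform in $x$ and $\theta$.

The function $w_0=\varphi/\theta$ is Lipschitz and satisfies $\theta\nabla w_0=\nabla\varphi$. Hence $|\mathsf k(w_0)|\ge4c_2$, where $c_2=\eta/(2M\overline\theta^2)$.

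First, let $\varphi_\epsilon$ be a mollification of $\varphi$, still constant near the faces. Let $w$ solve $\Delta_\theta w=\Delta\varphi_\epsilon$ with $\int w=\int w_0$. Then
$$\mathcal E_\theta(w-w_0,v)=\int\nabla(\varphi_\epsilon-\varphi)\cdot\nabla v,\qquad v\in H^1(\Lambda).$$
The energy estimate, Poincaré's inequality and (4.1) give $|\mathsf k(w-w_0)|\lesssim\|\varphi_\epsilon-\varphi\|_{C^a}$. Fix $\epsilon$ so that $|\mathsf k(w)|\ge3c_2$. Then $\|w\|_{L^2}+\|\Delta_\theta w\|_\infty\le C$.

Second, we have $\|P_tw-w\|_\infty\le Ct$ and $\|\Delta_\theta(P_tw-w)\|_\infty\le C$. By (6.7) with $r=\sqrt t$, we can fix $t\in(0,1)$ with $|\mathsf k(P_tw)|\ge2c_2$.

Third, $\mathsf k\circ P_{t/2}$ is bounded, so the eigenvalues above $R$ contribute at most $Ce^{-tR/2}$ to $\mathsf k(P_tw)$. For a large constant $R$, the function
$$f=\sum_{\lambda_k\le R}e^{(1-t)\lambda_k}\langle w,e_k\rangle e_k$$
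therefore satisfies $|\mathsf k(P_1f)|\ge c_2$ and $\|f\|_{H^1}\le C$.

Fourth, replace $f$ by its averages over the tiles of side $\ell_0$. This changes $f$ by $O(\ell_0)$ in $L^2$. For small $\ell_0$ we obtain a linear combination of the $P_1\mathbf 1_G$, with bounded coefficients, on which $|\mathsf k|\ge c_2/2$. ∎

*Proof of Lemma 4.3.* The two media differ on $E=E_+\cup E_-$, where $E_+=\Lambda_+'\setminus\Lambda_+$ and $E_-=\Lambda_+\setminus\Lambda_+'$. We have
$$E\subset\{w:|\bar w-\bar z|\le h,\ |w_d-\tfrac12|\le Ch^\gamma\}.$$
Also $|E_+|=|E_-|$, because $\phi$ has mean zero.

Let $a=\min\{\gamma-1,\frac12\}$. For $w$ near $z$ and $s\le1$, put $R=\sqrt s+|x-w|$. Apply (4.1) to $p_s(x,\cdot)$ on a ball of radius $cR$ about $w$, and use (2.1). On that ball,
$$|\nabla p_s(x,\cdot)|\lesssim R^{-d-1},\qquad[\nabla p_s(x,\cdot)^\pm]_{C^a}\lesssim R^{-d-1-a}.\tag{6.8}$$
The same bounds hold for $p'$. Inserting them into (6.2) gives $|H(x,y)|\lesssim\int_E|x-w|^{1-d}\,dw$.

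Consider first $|x-z|\le C_3h$, for a large constant $C_3$. For fixed $w_d$, the integral over $\bar w$ is at most $C\log(2+h/|x_d-w_d|)$. As a function of $x$, this has norm $O(h^{d/2})$ in $L^2(B(z,C_3h))$. Minkowski's inequality in $w_d$ gives
$$\|H(\cdot,y)\|_{L^2(B(z,C_3h))}\lesssim h^{\gamma+d/2}.$$

Now let $|x-z|>C_3h$. Put $v=p_s(x,\cdot)$ and $\tilde v=p'_{1-s}(y,\cdot)$. In the inner integral of (6.2), replace the gradients by their one-sided values at $z$. The result is
$$(\theta_+-\theta_-)\,|E_+|\,\big(\nabla v^-\cdot\nabla\tilde v^+-\nabla v^+\cdot\nabla\tilde v^-\big)(z).$$
Near $z$, both interfaces coincide with the plane $\{w_d=\frac12\}$. Across this plane the tangential derivatives of $v$ and $\tilde v$ are continuous, and so are $\theta\partial_dv$ and $\theta\partial_d\tilde v$. The bracket therefore vanishes.

Only the replacement error remains. By (6.8),
$$|H(x,y)|\lesssim|E|\,h^a\int_0^{1/2}(\sqrt s+|x-z|)^{-d-1-a}\,ds\lesssim h^{\gamma+d-1+a}|x-z|^{1-d-a}.$$
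Since $d\ge2$ and $a>0$, the right-hand side has $L^2$ norm $O(h^{\gamma+d/2})$ on $\{|x-z|>C_3h\}$. Thus $\|H\|^2_{L^2(\Lambda^2)}\lesssim h^{2\gamma+d}$, and the same argument applies to $H'$. ∎
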